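# A Short Proof of the Optimality of Track-and-Stop

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Garivier and Kaufmann (2016) that Track-and-Stop is asymptotically optimal for best arm identification. The proof covers every one-parameter exponential family and both tracking rules. It needs no formula for the optimal proportions, no induction on the tracking error and no multi-arm deviation inequality. We also correct the stopping threshold originally stated for general families.

## 1. Introduction

A bandit model consists of $K\ge2$ distributions, or arms, with unknown means $\mu=(\mu_1,\dots,\mu_K)$. In round $t$, a statistician picks an arm $A_t$ and receives a fresh sample $X_t$ from it. Let $\mathcal F_t$ be the information available after $t$ rounds. A strategy for finding the arm with the largest mean has three parts:

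- a *sampling rule*, which chooses $A_t$ on the basis of $\mathcal F_{t-1}$;
- a *stopping rule*, that is, a stopping time $\tau_\delta$;
- a *decision rule* $\hat a$, measurable with respect to $\mathcal F_{\tau_\delta}$.

The strategy is *$\delta$-PAC* if, on every model with a unique best arm, it stops almost surely and errs with probability at most $\delta$.

Garivier and Kaufmann (2016), cited below as GK, found a characteristic time $T^*(\mu)$ such that every $\delta$-PAC strategy needs about $T^*(\mu)\log(1/\delta)$ samples. Their main theorem (GK, Theorem 14) says that the Track-and-Stop strategy attains this bound. For either of its two sampling rules, and for a stopping threshold $\log(r(t)/\delta)$ with $r(t)=O(t^\alpha)$ and $\alpha\in[1,e/2]$,

$$\limsup_{\delta\to0}\frac{\mathbb E_\mu[\tau_\delta]}{\log(1/\delta)}\le\alpha\,T^*(\mu).\tag{1}$$

Several other analyses have appeared since, and the factor $\alpha$ is known to be unnecessary. The simplest we know is that of Lattimore and Szepesvári (2020, Chapter 33 and its exercises). It treats Gaussian arms and direct tracking through a chain of integrable convergence times, a device also used by Qin et al. (2017). Degenne and Koolen (2019) treat cumulative tracking in more general problems, using set-valued continuity and a tracking lemma of GK. Poiani et al. (2025) give a finite-confidence bound for cumulative tracking, assuming sub-Gaussian arms and bounded parameters. For general families, the $\delta$-PAC property is usually deduced from the deviation inequalities of Magureanu et al. (2014) or Kaufmann and Koolen (2021).

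Our first contribution is a shorter proof of (1) in its full generality, without the factor $\alpha$. The optimal proportions are unique because the sum of two different optimal allocations would contain a wasted sample. The number of draws of an arm is bounded by looking at its last draw. The expectation is then controlled through one event per horizon $t$, whose tolerance shrinks with $t$, so that a plain continuity argument finishes the proof.

Our second contribution is a direct proof of the statements that turn (1) into an optimality result: the lower bound and the validity of the stopping rule. Two of these need a correction. We prove the lower bound for $\delta\le1/2$, since it fails for $\delta$ near $1$. We also add a term of order $\log\log(1/\delta)$ to the threshold for general families, since GK's Proposition 12 is false as printed.

Beyond elementary probability, we use only the inequality of Ville (1939): a nonnegative supermartingale with $M_0=1$ satisfies $\mathbb P(\exists n: M_n\ge x)\le1/x$ for all $x>0$.

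Section 2 contains the lower bound and the study of the optimal proportions. Section 3 describes the strategy, Section 4 calibrates its threshold, and Section 5 proves (1) without using Section 4. Section 6 compares the proof with earlier ones. The Appendix justifies the two corrections.

## 2. The Lower Bound and the Optimal Proportions

The arms belong to a non-degenerate exponential family with densities $e^{\theta x-\psi(\theta)}$, where $\theta$ ranges over an open interval $\Theta$. The mean $\psi'(\theta)$ increases continuously from $\Theta$ onto an open interval $I$, and $\theta_\lambda$ denotes the parameter with mean $\lambda$. For $x\in\mathbb R$ and $\lambda\in I$, let

$$d(x,\lambda)=\sup_{\theta\in\Theta}\big\{(\theta-\theta_\lambda)x-\psi(\theta)+\psi(\theta_\lambda)\big\}.\tag{2}$$

For $n$ observations with average $x$, the log-likelihood at $\lambda$ falls short of its supremum by $n\,d(x,\lambda)$.

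When $x\in I$, the supremum in (2) is reached at $\theta_x$, and $d(x,\lambda)$ is the Kullback–Leibler divergence. On $I^2$ it is continuous, vanishes only for $x=\lambda$, and has derivative $\lambda-x$ with respect to $\theta_\lambda$. In particular, it decreases when $\lambda$ moves towards $x$. In the Bernoulli case we write it $\mathrm{kl}$.

### 2.1 The Lower Bound

Let $\mathcal S$ be the set of vectors of $I^K$ with a unique largest coordinate, and $\mathcal S_1$ the open subset where this coordinate is the first. We label the arms so that the true model $\mu$ is in $\mathcal S_1$. For $x\in\mathcal S$, let $\mathrm{Alt}(x)$ be the set of models in $\mathcal S$ whose best arm differs from that of $x$. With $\Sigma_K$ the probability simplex and $w\in\mathbb R_+^K$, set

$$\Phi(w,x)=\inf_{\lambda\in\mathrm{Alt}(x)}\sum_{a=1}^K w_a\,d(x_a,\lambda_a),\qquad T^*(x)^{-1}=\sup_{w\in\Sigma_K}\Phi(w,x).$$

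By homogeneity,

$$\Phi(v,x)\le\|v\|_1/T^*(x)\qquad\text{for all }v\in\mathbb R_+^K.\tag{3}$$

We write $N_a(t)$ for the number of draws of arm $a$ in the first $t$ rounds.

**Theorem 1.** *For $0<\delta\le1/2$, every $\delta$-PAC strategy satisfies $\mathbb E_\mu[\tau_\delta]\ge T^*(\mu)\,\mathrm{kl}(\delta,1-\delta)$.*

**Proof.** We may assume $\mathbb E_\mu[\tau_\delta]<\infty$. Fix $\lambda\in\mathrm{Alt}(\mu)$, and let $\Lambda$ be the log-likelihood ratio of $\mu$ against $\lambda$ at time $\tau_\delta$. Given $\mathcal F_{t-1}$, the increment of round $t$ has mean $d(\mu_{A_t},\lambda_{A_t})$ and bounded absolute mean. Since $\{t\le\tau_\delta\}\in\mathcal F_{t-1}$, summing over $t$ gives

$$\mathbb E_\mu[\Lambda]=\sum_a\mathbb E_\mu[N_a(\tau_\delta)]\,d(\mu_a,\lambda_a).$$

Let $c=\log\frac{1-\delta}{\delta}\ge0$. Put $V=c$ if $\hat a=1$, and $V=-c$ otherwise. The $\delta$-PAC property gives

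$$\mathbb E_\mu[V]\ge(1-2\delta)c=\mathrm{kl}(\delta,1-\delta),\qquad \mathbb E_\mu[e^{V-\Lambda}]=\mathbb E_\lambda[e^V]\le\delta e^c+(1-\delta)e^{-c}=1.$$

Jensen's inequality yields $\mathbb E_\mu[\Lambda]\ge\mathbb E_\mu[V]$. Take the infimum over $\lambda$ and apply (3) to $v=\mathbb E_\mu[N(\tau_\delta)]$. ∎

This is GK's argument, with the transportation lemma of Kaufmann et al. (2016) replaced by a two-valued case of the Donsker–Varadhan inequality.

### 2.2 Uniqueness and Continuity of the Optimal Proportions

For $x\in\mathcal S_1$ and $a\ne1$, let

$$\Phi_a(w,x)=\inf_{\lambda_1\le\lambda_a}\big[w_1d(x_1,\lambda_1)+w_ad(x_a,\lambda_a)\big].$$

The closure of $\mathrm{Alt}(x)$ in $I^K$ is the union of the sets $\{\lambda_1\le\lambda_a\}$, so $\Phi=\min_{a\ne1}\Phi_a$. Projecting $\lambda_1$ and $\lambda_a$ onto $[x_a,x_1]$, then raising $\lambda_1$ to $\lambda_a$, can only decrease the bracket. Hence, as in GK's Lemma 3,

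$$\Phi_a(w,x)=\min_{m\in[x_a,x_1]}\big[w_1d(x_1,m)+w_ad(x_a,m)\big].\tag{4}$$

In particular, $\Phi_a$ is continuous on $\mathbb R_+^K\times\mathcal S_1$, and it is positive exactly when $w_1w_a>0$. In that case the only minimizer is $m=(w_1x_1+w_ax_a)/(w_1+w_a)$, because the derivative of the bracket in $\theta_m$ is $w_1(m-x_1)+w_a(m-x_a)$.

**Proposition 2.** *For $x\in\mathcal S$, the function $\Phi(\cdot,x)$ has a unique maximizer $w^*(x)$ on $\Sigma_K$. The map $w^*$ is continuous on $\mathcal S$.*

**Proof.** By symmetry, take $x\in\mathcal S_1$. Maximizers exist by compactness, and their coordinates are positive. Suppose that $w\ne w'$ are two of them, so that $w_a/w_1\ne w'_a/w'_1$ for some $a$. For every $b\ne1$,

$$\Phi_b(w+w',x)\ge\Phi_b(w,x)+\Phi_b(w',x)\ge2/T^*(x).$$

For $b=a$ the first inequality is strict, as no $m$ in (4) is optimal for both $w$ and $w'$. We can therefore lower coordinate $a$ of $w+w'$ slightly while keeping $\Phi_a\ge 2/T^*(x)$, and this affects no other $\Phi_b$. The resulting vector $v$ has $\|v\|_1<2$ and $\Phi(v,x)\ge2/T^*(x)$, contradicting (3).

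If $x^{(k)}\to x$, every limit point of $w^*(x^{(k)})$ maximizes $\Phi(\cdot,x)$, by continuity of $\Phi$. It therefore equals $w^*(x)$. ∎

## 3. The Track-and-Stop Strategy

We recall GK's strategy. Each arm carries its own i.i.d. sequence of rewards, independent of the others and revealed one draw at a time. Let $\hat\mu_{a,n}$ be the average of the first $n$ rewards of arm $a$, and put

$$\hat\mu_a(t)=\hat\mu_{a,N_a(t)},\qquad D_{a,n}=d(\hat\mu_{a,n},\mu_a).$$

Let $\hat w(t)=w^*(\hat\mu(t))$ when $\hat\mu(t)$ is defined and belongs to $\mathcal S$. Otherwise, $\hat w(t)$ may be any $\mathcal F_t$-measurable point of $\Sigma_K$. The sampling rules do not depend on $\delta$, and we let them run forever.

### 3.1 Sampling Rule: Two Ways of Tracking

In round $s+1$, with ties broken arbitrarily, the two rules act as follows.

- **C-Tracking.** Let $\epsilon_s=\frac12(K^2+s)^{-1/2}$, and let $p(s)$ be an $L^\infty$ projection of $\hat w(s)$ onto $\Sigma_K\cap[\epsilon_s,1]^K$. With $P(t)=\sum_{s=0}^{t-1}p(s)$, draw an arm maximizing the score $P_a(s+1)-N_a(s)$.
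- **D-Tracking.** If $\min_aN_a(s)<\sqrt s-K/2$, the round is *forced*: draw an arm with the smallest count. Otherwise, draw an arm maximizing the score $s\hat w_a(s)-N_a(s)$.

**Lemma 3.** *Under either rule, for every arm $a$ and all integers $0\le t_0\le t$,*

$$\sqrt t-2K\;\le\;N_a(t)\;\le\;t\sup_{s\ge t_0}\hat w_a(s)+t_0+K\sqrt t+1.$$

**Proof.** The scores sum to $1$ for C-Tracking and to $0$ for D-Tracking, so the largest score is nonnegative. Considering the last draw of arm $a$ up to time $t$, if there is one, we get respectively

$$N_a(t)\le1+P_a(t)\qquad\text{and}\qquad N_a(t)\le1+\max_{s\le t}\max\{\sqrt s,\ s\hat w_a(s)\}.\tag{5}$$

*C-Tracking.* The vector $(1-K\epsilon_s)\hat w(s)+\epsilon_s\mathbf 1$ is a candidate in the projection, so $\epsilon_s\le p_a(s)\le\hat w_a(s)+K\epsilon_s$. Comparison with an integral gives $\sqrt t-K\le\sum_{s<t}\epsilon_s\le\sqrt t$. The upper bound now follows from (5). Since $N(t)$ and $P(t)$ both sum to $t$, applying (5) to the other arms gives $N_a(t)\ge P_a(t)-(K-1)\ge\sqrt t-2K$.

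*D-Tracking.* The upper bound is immediate from (5). For the lower bound, let $n=N_a(t)$. Every round $s+1\le t$ with $s>(n+K/2)^2$ is forced, and draws an arm whose count is at most $n$. Each arm can be drawn in this way at most $n+1$ times. As $K\ge2$,

$$t\le(n+K/2)^2+1+K(n+1)\le(n+K)^2.\qquad∎$$

### 3.2 Stopping Rule: Chernoff's Test

Let $\mathcal L_{a,t}(\lambda)$ be the likelihood, under the mean $\lambda$, of the rewards received from arm $a$ up to time $t$. The stopping rule, which goes back to Chernoff (1959), is defined by

$$Z_{a,b}(t)=\log\frac{\sup_{\lambda_a\ge\lambda_b}\mathcal L_{a,t}(\lambda_a)\mathcal L_{b,t}(\lambda_b)}{\sup_{\lambda_a\le\lambda_b}\mathcal L_{a,t}(\lambda_a)\mathcal L_{b,t}(\lambda_b)},\qquad Z(t)=\max_a\min_{b\ne a}Z_{a,b}(t),$$

$$\tau_\delta=\inf\{t\ge1:Z(t)>\beta(t,\delta)\}.$$

Note that $Z_{a,b}(t)=0$ until both arms have been drawn. The decision $\hat a$ is an arm attaining the maximum in $Z(\tau_\delta)$.

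For a nonnegative threshold, $\hat a$ is the empirical best arm, as in GK. Indeed, suppose that $\hat\mu_a(t)\le\hat\mu_b(t)$ and $\lambda_a\ge\lambda_b$. The log-likelihood ratio per observation of $\lambda_a$ against $\lambda_b$ is nondecreasing in the sample average. So one of the pairs $(\lambda_a,\lambda_a)$, $(\lambda_b,\lambda_b)$ is at least as likely as $(\lambda_a,\lambda_b)$, and $Z_{a,b}(t)\le0$.

We use two consequences of the likelihood interpretation of (2). First, if $\hat\mu(t)\in\mathcal S_1$, then $Z_{1,a}(t)=\Phi_a(N(t),\hat\mu(t))$, and so

$$Z(t)\ge t\,\Phi\big(N(t)/t,\hat\mu(t)\big).\tag{6}$$

Second, for $a\ne1$, the true means are admissible in the denominator of $Z_{a,1}(t)$. If the strategy stops at time $t$ with the wrong decision $a$, and $\beta(t,\delta)\ge0$, then both counts are positive and

$$N_a(t)D_{a,N_a(t)}+N_1(t)D_{1,N_1(t)}\ge Z_{a,1}(t)>\beta(t,\delta).\tag{7}$$

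The variables $D_{a,n}$ obey a classical maximal form of Chernoff's bound (see, e.g., Ménard and Garivier, 2017).

**Lemma 4.** *For all real $s,y>0$, $\ \mathbb P_\mu(\exists n\ge s:D_{a,n}>y)\le2e^{-sy}$.*

**Proof.** Let $L_\theta(x)$ be the affine function inside the supremum in (2), for $\lambda=\mu_a$. The likelihood ratio $\exp(nL_\theta(\hat\mu_{a,n}))$ is a martingale started at $1$. By Ville's inequality, the probability that $\hat\mu_{a,n}\in\{L_\theta>y\}$ for some $n\ge s$ is at most $e^{-sy}$.

For $\theta>\theta_{\mu_a}$, the sets $\{L_\theta>y\}$ are nested open half-lines, so the same bound holds for their union by monotone convergence. The case $\theta<\theta_{\mu_a}$ is symmetric. The two unions make up $\{x:d(x,\mu_a)>y\}$. ∎

In particular, the suprema defining $Z_{a,b}(t)$ are almost surely finite.

## 4. Calibrating the Threshold in the Stopping Rule

The two results of this section hold for any sampling rule and any $\delta\in(0,1)$. In both, it suffices to fix $a\ne1$ and to bound by $\delta/(K-1)$ the probability that (7) holds for some $t$.

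**The Bernoulli Threshold.** The following is GK's Theorem 10. We read the induction behind the coding bound of Willems et al. (1995) as a supermartingale property, so that no mixture is needed.

**Theorem 5.** *For Bernoulli arms and $\beta(t,\delta)=\log(2t(K-1)/\delta)$, we have $\mathbb P_\mu(\tau_\delta<\infty,\hat a\ne1)\le\delta$.*

**Proof.** Let $f(k)=(k+1)^{k+1}/k^k$, with $0^0=1$. Jensen's inequality gives

$$\log f(k)=1+\int_k^{k+1}\log u\,du\le1+\log(k+\tfrac12),\qquad\log(1+\tfrac1n)=\int_n^{n+1}\frac{du}u\ge\frac1{n+1/2}.$$

If the first $n\ge1$ rewards of an arm $b$ contain $k$ ones, then

$$e^{nD_{b,n}}=\frac{k^k(n-k)^{n-k}}{n^n\,\mu_b^k(1-\mu_b)^{n-k}}.$$

This has mean $2$ for $n=1$. In conditional expectation, one more reward multiplies it by

$$\frac{f(k)+f(n-k)}{f(n)}\le\frac{e}{(1+1/n)^n}\le\sqrt{1+1/n}.$$

Thus $M_{b,n}=e^{nD_{b,n}}/(2\sqrt n)$, with $M_{b,0}=1$, is a supermartingale. So is $M_{a,N_a(t)}M_{1,N_1(t)}$, because each round updates at most one factor, with a fresh reward. Since $4\sqrt{N_a(t)N_1(t)}\le2t$, inequality (7) makes this product exceed $(K-1)/\delta$. Ville's inequality concludes. ∎

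**The General Threshold.** For other families we integrate Lemma 4 over $s$. This is a continuous substitute for the peeling used by Magureanu et al. (2014). The arms are then combined by independence.

**Theorem 6.** *Let $\alpha>0$ and $C=\big(64e^3(K-1)(1+8/\alpha)^2\big)^4$. In every exponential family, the threshold*

$$\beta(t,\delta)=\log\frac{C\,t^\alpha\log^4(e/\delta)}{\delta}$$

*gives $\mathbb P_\mu(\tau_\delta<\infty,\hat a\ne1)\le\delta$.*

**Proof.** Let $\ell=\log(e/\delta)$ and $\kappa=1-1/(2\ell)$. For each arm $b$, define

$$Y_b(s)=s\sup_{n\ge s}D_{b,n},\qquad W_b=2\ell\int_0^\infty\frac{e^{\kappa Y_b(s)}}{\max(1,s)^{1+\alpha/8}}\,ds.$$

Lemma 4 says that $\mathbb P_\mu(Y_b(s)>y)\le2e^{-y}$. Hence $\mathbb E_\mu[e^{\kappa Y_b(s)}]\le2/(1-\kappa)=4\ell$, and $\mathbb E_\mu[W_b]\le8\ell^2(1+8/\alpha)$.

Restricting the integral to $[\kappa n,n]$ shows that $W_b\ge n^{-\alpha/8}e^{\kappa^2nD_{b,n}}$ for every $n\ge1$. So (7) implies

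$$W_aW_1\ge t^{-\alpha/4}e^{\kappa^2\beta(t,\delta)}\ge C^{1/4}(\ell^4/\delta)^{1-1/\ell}\ge C^{1/4}e^{-3}\ell^4/\delta,$$

where we used $\kappa^2\ge\max(1/4,\,1-1/\ell)$ and $\log(\ell^4/\delta)\le3\ell$. The variables $W_a$ and $W_1$ depend on different reward sequences, so they are independent. By Markov's inequality, their product reaches this level with probability at most $64e^3(1+8/\alpha)^2C^{-1/4}\delta=\delta/(K-1)$. ∎

## 5. Sample Complexity Analysis

We now prove the main theorem. The choice $g(\delta)=\log(1/\delta)$ and $h(t)=\max(0,\log r(t))$ gives (1), with $T^*(\mu)$ in place of $\alpha T^*(\mu)$.

**Theorem 7.** *Suppose that $\beta(t,\delta)\le g(\delta)+h(t)$, with $g\ge0$ and $h(t)=o(t)$. Let $\mu\in\mathcal S$ and $T>T^*(\mu)$. There is a finite constant $B$ such that, under C-Tracking or D-Tracking,*

$$\mathbb E_\mu[\tau_\delta]\le T\,g(\delta)+B\qquad\text{for all }\delta\in(0,1).$$

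**Proof.** By Lemma 4, the event

$$\mathcal E_t=\big\{D_{a,n}\le t^{-1/6}\ \text{ for all arms }a\text{ and all }n\ge t^{1/3}\big\}$$

fails with probability at most $2Ke^{-t^{1/6}}$. We work on $\mathcal E_t$, with $t$ large. Each $o(1)$ below is bounded by a *deterministic* sequence that tends to $0$ as $t\to\infty$ and does not depend on $\delta$.

Let $t_0=\lceil(t^{1/3}+2K)^2\rceil$, which is $o(t)$. For $s\ge t_0$, Lemma 3 gives $N_a(s)\ge t^{1/3}$, hence $d(\hat\mu_a(s),\mu_a)\le t^{-1/6}$. The function $d(\cdot,\mu_a)$ is convex by (2) and vanishes only at $\mu_a$, so its sublevel sets shrink to that point. With Proposition 2, this yields

$$\sup_{s\ge t_0}\|\hat\mu(s)-\mu\|=o(1)\qquad\text{and}\qquad\sup_{s\ge t_0}\|\hat w(s)-w^*(\mu)\|=o(1).$$

Lemma 3 now gives $N_a(t)/t\le w^*_a(\mu)+o(1)$ for every $a$. Both vectors sum to one, so $N(t)/t=w^*(\mu)+o(1)$. By (6) and the continuity of $\Phi$,

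$$Z(t)/t\ge\Phi(w^*(\mu),\mu)-o(1)=1/T^*(\mu)-o(1).$$

There is therefore a deterministic $t_1$, independent of $\delta$, such that $Z(t)>t/T+h(t)$ on $\mathcal E_t$ whenever $t\ge t_1$. If also $t\ge Tg(\delta)$, then $\mathcal E_t\subset\{\tau_\delta\le t\}$. Consequently,

$$\mathbb E_\mu[\tau_\delta]=\sum_{t\ge0}\mathbb P_\mu(\tau_\delta>t)\le Tg(\delta)+t_1+1+2K\sum_{t\ge1}e^{-t^{1/6}},$$

and the series converges. ∎

The thresholds of Section 4 satisfy the assumption with $g(\delta)\sim\log(1/\delta)$. In particular, $\tau_\delta$ is almost surely finite. Since $\mathrm{kl}(\delta,1-\delta)\sim\log(1/\delta)$, Theorem 1 supplies the matching lower bound.

**Corollary 8.** *Use either tracking rule, with the threshold of Theorem 5 for Bernoulli arms or that of Theorem 6 for any exponential family. Then Track-and-Stop is $\delta$-PAC, and for every $\mu\in\mathcal S$,*

$$\lim_{\delta\to0}\frac{\mathbb E_\mu[\tau_\delta]}{\log(1/\delta)}=T^*(\mu).$$

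## 6. Discussion

The table shows what replaces each part of the original analysis.

| Step | In GK | Here |
|---|---|---|
| Regularity of $w^*$ | Equalization, inverse functions and an implicit equation (Lemma 4, Theorem 5, Proposition 6) | Add two maximizers |
| Tracking | Four inductions (Lemmas 15 and 17) | Last draw and one counting argument |
| Expected stopping time | Nested tolerances, a perturbed complexity and a Lambert-function bound (Appendix D) | One shrinking event and continuity |
| Bernoulli threshold | Krichevsky–Trofimov mixture and a cited coding bound | One supermartingale |
| General threshold | A cited multi-arm deviation inequality | Lemma 4 and Markov's inequality |

Several ingredients are borrowed. Summing the failure probabilities of good events is GK's scheme, and time-dependent tolerances are usual in finite-confidence analyses such as Poiani et al. (2025). Bounding the counts from above and then using their sum appears in GK, who credit Antos et al. (2008), and in Lattimore and Szepesvári (2020). Concavity is also used to study the optimal proportions by Agrawal et al. (2020), together with first-order conditions.

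The closest proof is the Gaussian one of Lattimore and Szepesvári. It introduces separate random times for the convergence of the means, the weights and the proportions, and bounds their expectations in turn. Here these steps are deterministic implications on $\mathcal E_t$, and the only expectation computed is that of $\tau_\delta$. The same lines cover all exponential families and both rules.

The argument gives no explicit value for $B$, unlike that of Poiani et al., and no method for computing $w^*$, unlike GK's Theorem 5. The constant in Theorem 6 is crude, and the thresholds of Kaufmann and Koolen (2021) grow more slowly in $t$.

## 7. Conclusion

The sample complexity of Track-and-Stop follows from three elementary facts: the optimal proportions are unique, a tracking rule does not overshoot its targets, and sample averages obey Chernoff's bound. For general families, the threshold must contain a term of order $\log\log(1/\delta)$. Theorem 6 uses the coefficient $4$, which we have not tried to optimize.

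## Appendix A. The Two Corrections

Nothing in this appendix is used in the proofs above.

### A.1 The range of the lower bound

GK state their Theorem 1 for all $\delta\in(0,1)$. Track-and-Stop run at risk $1/2$ is $\delta$-PAC for every $\delta\ge1/2$, and its expected stopping time is finite. Since $\mathrm{kl}(\delta,1-\delta)\to\infty$ as $\delta\to1$, the bound cannot hold on that whole range.

### A.2 The threshold for general families

GK's Proposition 12 asserts that $\beta(t,\delta)=\log(Ct^\alpha/\delta)$ is valid in every exponential family, for $\alpha>1$ and some $C=C(\alpha,K)$. The last step of its proof drops the dependence on $\delta$ of a factor $\beta(t,\delta)^{2K}$. Restoring it makes $C$ grow like $\log^{2K}(1/\delta)$, compared with $\log^4(1/\delta)$ in Theorem 6. Some dependence on $\delta$ is unavoidable.

**Proposition 9.** *Consider the densities $q_\theta(x)=\theta e^{\theta x}/(2\sinh\theta)$ on $[-1,1]$, for $\theta\in\mathbb R$, with $q_0=1/2$. Let $K=2$ and $\mu_1>\mu_2$, and suppose that $A_1=1$ and $A_2=2$. For any fixed $C,\alpha>0$, the threshold $\log(Ct^\alpha/\delta)$ gives*

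$$\liminf_{\delta\to0}\frac{\mathbb P_\mu(\tau_\delta=2,\ \hat a=2)}{\delta\log(1/\delta)}>0.$$

*In particular, the error probability exceeds $\delta$ for all small $\delta$.*

**Proof.** As $Z(1)=0$, the strategy does not stop at time $1$ when $\delta$ is small. Write $X_1=-1+u$ and $X_2=1-v$, and suppose that $0<u,v<1/2$.

The numerator of $Z_{2,1}(2)$ is at least $q_{-1/u}(X_1)\,q_{1/v}(X_2)\ge1/(e^2uv)$. By the argument leading to (4), the supremum in the denominator is reached when the two arms share one parameter. Since $|X_1+X_2|\le1/2$, it is at most

$$M=\sup_{\theta\neq0}\frac{\theta^2e^{|\theta|/2}}{4\sinh^2\theta}<\infty.$$

The strategy therefore stops at time $2$ with the wrong decision as soon as $uv<\eta$, where $\eta=\delta/(e^2MC2^\alpha)$. For $\eta<1/4$, this region of $(0,1/2)^2$ has area at least

$$\int_{2\eta}^{1/2}\frac{\eta}{u}\,du=\eta\log\frac1{4\eta}.$$

Under $\mu$, the density of $(u,v)$ on that square is bounded below by a positive constant, and the claim follows. ∎
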